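# Dynamics of the Hubbard Model on an Arbitrary Finite Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the frequencies present in the site occupations and magnetizations of the Hubbard model on any finite connected lattice, for arbitrary hopping, any filling and almost every choice of site energies. The interaction may be arbitrarily weak and may act on a single site. In each sector of non-maximal spin the levels are simple and rationally independent, and every transition allowed by the spin selection rules appears at every site. An occupation or a magnetization is periodic only if it contains at most one harmonic. The two incommensurate frequencies of the half-filled dimer become a number of order $4^L/L^2$ on $L$ sites.

---

The time evolution of the Hubbard model [1] can be written in closed form for very small clusters. Costa and Thomaz [2] solved the symmetric dimer for an arbitrary initial vector. They found that at half filling the site occupations involve two frequencies, in general incommensurate, and they reported a state whose magnetization is nevertheless periodic. Later studies counted the frequencies of the spin imbalance [3] and treated the asymmetric dimer, where a cubic equation must be solved [4]. These results rest on explicit diagonalization.

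On larger lattices the question becomes one about rational relations among unknown levels. The absence of such relations is a standard hypothesis in the theory of equilibration [5]. It cannot be taken for granted, since the uniform Hubbard ring has permanent degeneracies [6]. For qubit systems in which all local couplings are varied, generic simplicity of the spectrum [7] and of the gaps [8] is known. Lee, Pilatowsky-Cameo and Choi [9] recently excluded resonances of every order in that setting, and named fermions and systems with symmetries among the open extensions of their work. Their argument needs one non-resonant member of the family. The Hubbard model has no evident candidate, because both its free limit and its atomic limit are highly resonant.

In this work we settle the question on every finite connected lattice, with the hopping and the interaction held fixed and only the site energies generic. To our knowledge, even the simplicity of the spectrum is new in this generality. The method is to continue the levels to complex site energies and to find how they are permuted. Such continuation has been used to study the connectivity of many-body spectra [10], and Galois groups have been studied for the one-particle Anderson chain [11]. Here we show that the group contains an independent alternating group for each sector of non-maximal spin.

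We take $\hbar=1$ and consider $L\ge2$ sites with the Hamiltonian

$$
H=\sum_{i\ne j,\sigma}t_{ij}\,a^\dagger_{i\sigma}a_{j\sigma}+\sum_iU_i\,n_{i\uparrow}n_{i\downarrow}+\sum_i v_i\,n_i+\lambda_B\sum_i m_i , \tag{1}
$$

where $n_i=n_{i\uparrow}+n_{i\downarrow}$ and $m_i=n_{i\uparrow}-n_{i\downarrow}$. We assume throughout that

1. $t_{ij}=\overline{t_{ji}}$, and the bonds with $t_{ij}\neq0$ form a connected graph;
2. the $U_i$ are all $\ge0$ or all $\le0$, and not all zero.

This covers the repulsive and attractive Hubbard models, with or without magnetic flux, and the Anderson impurity model. The last term of (1) commutes with the rest of $H$ and with every $n_k$ and $m_k$. It does not affect their evolution, so we set $\lambda_B=0$.

We call $v\in\mathbb R^L$ *generic* if its entries are algebraically independent over the field $\mathbb K$ generated over $\mathbb Q$ by the $t_{ij}$ and $U_i$. Since $\mathbb K$ is countable, almost every $v$ is generic. Disorder with a density, however weak, therefore gives a generic $v$ with probability one. If the $t_{ij}$ and $U_i$ are algebraic numbers, the Lindemann–Weierstrass theorem gives the explicit example $v_i=\eta\exp\sqrt{\ell_i}$, where $\ell_i$ is the $i$-th prime and $\eta\ne0$ is rational.

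The particle number $N$ and the total spin $S$ are conserved. We label a *sector* by $\alpha=(p,q)$, where $N=p+q$, $S=(p-q)/2$ and $L\ge p\ge q\ge0$. Each spin multiplet counts as one *level*, so the sector has

$$
d(p,q)=\binom Lp\binom Lq-\binom L{p+1}\binom L{q-1} \tag{2}
$$

levels. For each $N$, the sector of maximal spin has $q=0$ or $p=L$, and we call it *polarized*. It describes free spinless fermions, with one-body matrix $h_{ij}=t_{ij}+v_i\delta_{ij}$ if $q=0$ and $h_{ij}+U_i\delta_{ij}$ if $p=L$. All other sectors, those with $1\le q\le p\le L-1$, are called *correlated*.

**Theorem 1.** *Let $v$ be generic.*

*(a) All levels $E_x$, within a sector and across sectors, are distinct.*

*(b) If $\sum_xc_xE_x=0$ with rational $c_x$, the sum running over all sectors, then $c_x$ is constant on each correlated sector. The levels of any one correlated sector are linearly independent over $\mathbb Q$.*

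*(c) Let a vector have algebraic coefficients in the occupation-number basis. If it has a component in a sector, then it overlaps every level of that sector.*

The first statement in (b) cannot be improved. The sum of the levels of a sector is a rational combination of $\sum v_i$ and $\sum U_i$, so any three such sums are rationally dependent.

To describe the evolution, fix $N_\uparrow$ and $N_\downarrow$ and put $M=(N_\uparrow-N_\downarrow)/2$. Each level with this $N$ and with $S\ge|M|$ supplies one eigenvector $|x\rangle$, and

$$
|\Psi(t)\rangle=\sum_xf_x\,e^{-iE_xt}|x\rangle . \tag{3}
$$

A level is *occupied* if $f_x\neq0$. Consider a pair of distinct levels that are not both polarized. We say that the pair is

- *allowed for $n_k$* if $S_x=S_y$;
- *allowed for $m_k$* if $|S_x-S_y|=1$, or if $S_x=S_y$ and $M\ne0$.

By the Wigner–Eckart theorem, for $A=n_k$ or $A=m_k$,

$$
\langle A\rangle(t)=\text{const}+A_{\rm pol}(t)+2\sum_{\{x,y\}\ \rm allowed}|f_xf_yA_{xy}|\cos\big[(E_x-E_y)t+\varphi_{xy}\big]. \tag{4}
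$$

Here $A_{xy}=\langle x|A|y\rangle$, and $A_{\rm pol}$ is the expectation value in the polarized component of $\Psi$. The latter is a free-fermion signal, whose frequencies are differences of one-body energies.

**Theorem 2.** *Let $v$ be generic and let $k$ be any site.*

*(a) $A_{xy}\ne0$ for every allowed pair.*

*(b) Take any two different pairs of distinct levels with the same $N$, at least one of the levels being correlated. Their frequencies have an irrational ratio. So do any two distinct positive frequencies of $A_{\rm pol}$.*

*(c) No term of (4) with $f_xf_y\neq0$ vanishes or cancels. The function $\langle A\rangle(t)$ is periodic if and only if it is a constant plus at most one cosine.*

The proofs are in Appendices A and B. We now draw the consequences.

Suppose first that $\Psi$ lies in one correlated sector and occupies $r$ levels. Then the occupation of every site contains all $r(r-1)/2$ transition frequencies, and these span a space of dimension $r-1$ over $\mathbb Q$. It is periodic exactly when $r\le2$.

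For example, let $L$ be even and start with $L/2$ doubly occupied sites. This state is a singlet, and by Theorem 1(c) it occupies all the singlet levels. The number of rationally independent frequencies in each $\langle n_k\rangle(t)$ is therefore exactly

$$
d(L/2,L/2)-1\sim\frac{8}{\pi}\,\frac{4^L}{L^2}. \tag{5}
$$

For $L=2,4,6,8$ this number is $2,\ 19,\ 174,\ 1763$. Without interaction it would be at most $L-1$.

More generally, start from any occupation-number state with $0<N_\uparrow,N_\downarrow<L$. It has a component of each spin from $|M|$ up to half the number of singly occupied sites. Indeed, permutations of those sites preserve the total spin and act transitively on their spin configurations with the given $M$. The sector $S=|M|$ is correlated and has at least three levels, all occupied. Hence no site occupation is periodic. No site magnetization is periodic either, unless there are no singly occupied sites, in which case the magnetization vanishes identically.

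We can also decide when a non-periodic occupation coexists with a periodic magnetization, as reported in [2].

- If $M\neq0$, this never happens. Every pair allowed for $n_k$ is allowed for $m_k$. The oscillating parts of the two polarized signals are proportional, with factor $\pm M/S$. So $m_k$ contains every frequency of $n_k$.
- If $M=0$, the polarized signal of $m_k$ vanishes. The magnetization is then periodic exactly when at most one pair of occupied levels has spins differing by one.

For $N\le4$, having exactly one such pair leaves no room for other occupied levels, and $\langle n_k\rangle$ is constant. The coexistence then requires $\langle m_k\rangle\equiv0$. A non-trivial example appears at $L=N=6$: occupy three singlet levels, one level with $S=2$ and the level with $S=3$. Every magnetization is then a single cosine of non-zero amplitude, and no occupation is periodic.

Long-time averages exist whether or not a signal is periodic. If $\Psi$ is normalized and has no polarized component, Theorems 1(a) and 2(b) give, for any observable $A$,

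$$
\overline{\langle A\rangle}=\sum_x|f_x|^2A_{xx},\qquad
\overline{\big(\langle A\rangle-\overline{\langle A\rangle}\big)^2}=\sum_{x\neq y}|f_xf_yA_{xy}|^2\le\|A\|^2\sum_x|f_x|^4 . \tag{6}
$$

This is the known equilibration bound [5], whose spectral hypothesis is now proved for the model (1).

Finally, each correlated sector can be controlled by modulating the energy of one arbitrary site. By Theorem 1(b), the frequency of a pair in a correlated sector differs from that of every other pair lying within one sector. A real polynomial in $(\mathrm{ad}\,iH)^2$, applied to $in_k$, therefore isolates the term of $in_k$ that connects this pair. That term is non-zero by Theorem 2(a). These terms and their commutators with $iH$ generate $\mathfrak{su}(d)$ of the sector, which is the usual criterion for controllability [12]. This extends the controllability of the dimer singlets proved in [13].

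In summary, one interacting site removes all rational relations among the correlated levels except those involving sector traces, and every allowed transition is visible at every site. This determines the periodic occupations and magnetizations on any connected lattice.

The hypotheses cannot simply be dropped. For $U_i\equiv0$ the levels are sums of one-body energies. For a dimer with $U_1=-U_2$, one singlet is degenerate with the triplet for every $v$. Exactly uniform site energies, the case of [2] and [6], are approached arbitrarily closely by our theorems but are not covered by them. We also give no lower bound on the size of the gaps or amplitudes.

## Appendix A: Analytic Continuation of the Energy Levels

We now allow $v\in\mathbb C^L$ and write $v_{\rm tot}=\sum v_i$. Let $P_\alpha(E;v)$ be the characteristic polynomial of $H$ in the sector $\alpha$, with each multiplet counted once. Let $\Omega$ be the set of $v$ at which every $P_\alpha$ has simple roots.

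If $\Omega$ is not empty, it is the complement of an algebraic hypersurface and is connected. Let $X_\alpha$ be the set of roots of $P_\alpha$ at a base point. Continuation around loops in $\Omega$ gives a group $G$ of permutations of the disjoint union of the $X_\alpha$. Paths can always be deformed slightly to avoid a further hypersurface.

**Theorem 3.**

*(a) $\Omega$ is not empty.*

*(b) $G$ is transitive on each $X_\alpha$.*

*(c) For each correlated $\alpha$, $G$ is doubly transitive on $X_\alpha$. It contains the alternating group $\mathrm{Alt}(X_\alpha)$, acting trivially on all other sectors.*

The proof is an induction on $L$ by removal of a site, in the spirit of the branching arguments used for exchange interactions in [14].

**Labels.** A *pattern* is a vector $\nu\in\{0,1,2\}^L$ of eigenvalues of the $n_i$. The patterns occurring in the sector $(p,q)$ are those with sum $p+q$ and at most $q$ twos. We call a pattern *extremal* if it has $q$ twos, $p-q$ ones and $L-p$ zeros. An extremal pattern occurs once, because its singly occupied sites must carry maximal spin. In a polarized sector all patterns are extremal.

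Put $R=\|H-\sum v_in_i\|$, which does not depend on $v$. Let $F$ be the set where $|(\nu-\nu')\cdot v|>4R$ for all distinct patterns with equal sums. For $v\in F$, the Bauer–Fike bound places each root within $R$ of $\nu\cdot v$ for exactly one pattern of its sector. We call this pattern the *label* of the root. By continuity, the number of roots with a given label equals the multiplicity of the pattern.

The set $F$ is connected: join two of its points by a path avoiding the complex hyperplanes $(\nu-\nu')\cdot v=0$, and dilate the path. Thus $F\cap\Omega$ is connected, and continuation inside it preserves labels. We take the base point there.

The top-degree part of $P_\alpha$ is $\prod(E-\nu\cdot v)$, taken over the patterns with multiplicity, and it determines $\alpha$. Statement (b) makes each $P_\alpha$ irreducible. It therefore also implies that no two sectors share a root identically in $v$.

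**Freezing sites.** For $i$ in a set $I$ put $v_i=sw_i$, with real $w_i$ such that the sums $\sum_{i\in I}\nu_iw_i$ are distinct. As $s\to+\infty$, the roots are

$$
\sum_{i\in I}\big(\nu_iv_i+U_i\delta_{\nu_i,2}\big)+E'+o(1), \tag{A1}
$$

where $E'$ is a level of the model on the remaining sites. This is first-order degenerate perturbation theory in $1/s$ [15]: hopping that touches $I$ changes the frozen occupations and drops out. The error is uniform when the remaining, possibly complex, site energies stay bounded.

For $I=\{j\}$, addition of spins splits the roots of $(p,q)$ into the following *blocks*. Each block is a copy of one sector of the smaller lattice, and sectors that do not exist are omitted.

| Block | $B_0$ | $B_+$ | $B_-$ | $B_2$ |
|---|---|---|---|---|
| $\nu_j$ | $0$ | $1$ | $1$ | $2$ |
| Sector on $L-1$ sites | $(p,q)$ | $(p,q-1)$ | $(p-1,q)$ | $(p-1,q-1)$ |

**Lemma 1.** *Suppose Theorem 3 holds for the lattice with site $j$ removed, with group $G'$. Then (a) holds for the full lattice. For a suitable base point, the label of a root is that of its copy, completed by $\nu_j$. Each $g'\in G'$ has a lift in $G$ that acts on every block as $g'$ acts on the corresponding sector.*

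*Proof.* Choose a base point $v'$ for the smaller lattice at which all its levels are distinct, far enough out that the bounded shifts in (A1) cannot alter a label. Represent the finitely many elements of $G'$ by loops along which all these levels remain distinct. Now fix $v_j=s$ large. By (A1), the roots of each $P_\alpha$ are distinct along these loops and follow their copies. ∎

We write $G_j$ for the group of lifts. Its orbits are the blocks.

**Lemma 2.** *Suppose (a) holds. For every bond $\{j,l\}$ there is $\tau\in G$ that exchanges the entries $j$ and $l$ of the label of every root.*

*Proof.* Put $v_j=\delta$ and $v_l=-\delta$, and freeze all other sites. Move $\delta$ along the real axis from a large value $\Delta$ to $-\Delta$.

With zero or four electrons on the dimer $\{j,l\}$ there is nothing to exchange. With one or three, its two levels never meet, since $t_{jl}\ne0$. With two, the triplet has energy $0$, and the singlet energies are the eigenvalues of

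$$
J=\begin{pmatrix}2\delta+U_j&b&0\\ b&0&b\\0&b&-2\delta+U_l\end{pmatrix},\qquad b=\sqrt2\,|t_{jl}|. \tag{A2}
$$

This is a Jacobi matrix, so its eigenvalues are simple. Its upper $2\times2$ block has negative determinant, so the largest eigenvalue is positive and the smallest is negative. These two therefore never meet the middle singlet or the triplet, which both have label $(1,1)$ at the endpoints.

Thus, for a fixed dimer population, levels that start with different labels keep their order along the path. By (A1) the same holds on the full lattice, for each frozen pattern, when $s$ is large. The order of the values $\nu\cdot v$ is reversed between the endpoints, so $\nu_j$ and $\nu_l$ are exchanged. Deform the path slightly into $\Omega$, and join both ends to the base point inside $F\cap\Omega$. ∎

Bond transpositions generate all permutations of the sites. Lemma 2 therefore proves (b) for the polarized sectors.

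Let $\Pi_x$ be the spectral projector of a root $x$. If $G$ is transitive on a sector and a fixed vector $\phi$ has a component there, then

$$
\langle\phi|\Pi_x|\phi\rangle\not\equiv0\quad\text{for every root $x$ of that sector}. \tag{A3}
$$

Indeed, these functions are continuations of one another, and their sum is not zero.

**Lemma 3.** *Suppose (a) holds. No root of the sector $(L-1,1)$ with label $(1,\dots,1)$ is fixed by $G$.*

*Proof.* A fixed root is single-valued, locally bounded and of at most linear growth. It extends to an affine function of $v$. Its label forces it to be $v_{\rm tot}$ plus a constant, and freezing all sites shows that the constant is zero. So $v_{\rm tot}$ would be a level of this sector for every $v$.

Choose a site $i_0$ with $U_{i_0}\ne0$, and let $u=\max|U_i|$. Let $h$ have eigenvalues $\varepsilon_a$ and orthonormal eigenvectors $\phi_a$. Choose a real $v$ for which the smallest gap $\gamma$ of $h$ exceeds $u$ and every $\phi_a(i_0)$ is non-zero. The first condition holds on a non-empty open set. The second holds almost everywhere, by (A3) for the sector $(1,0)$.

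Work in the space $N_\uparrow=L-1$, $N_\downarrow=1$. Write $H-v_{\rm tot}=Z+W$, where $W$ is the interaction. The eigenvalues of $Z$ are $\varepsilon_a-\varepsilon_b$. The operator $W$ is semidefinite, with norm at most $u$.

Suppose $(Z+W)\psi=0$, and split $\psi=\psi_0+\psi_1$ with $\psi_0\in\ker Z$ and $\psi_1\perp\ker Z$. Then $\langle\psi_0|W\psi\rangle=0$ and $\|\psi_1\|\le\|W\psi\|/\gamma$. Therefore

$$
|\langle\psi|W\psi\rangle|=|\langle\psi_1|W\psi\rangle|\le\frac{\|W\psi\|^2}{\gamma}\le\frac u\gamma\,|\langle\psi|W\psi\rangle| . \tag{A4}
$$

Hence $W\psi=0$ and $Z\psi=0$. The second equation gives

$$
\psi=\sum_{ij}C_{ij}\,a^\dagger_{i\downarrow}a_{j\uparrow}|\!\uparrow\cdots\uparrow\rangle,\qquad C=\sum_ac_a\,\phi_a\phi_a^\dagger .
$$

The first gives $C_{i_0j}=c\,\delta_{i_0j}$ for some $c$. Applying this row of $C$ to $\phi_a$ yields $c_a\phi_a(i_0)=c\,\phi_a(i_0)$. So $C$ is a multiple of the identity, and $\psi$ has maximal spin. It does not belong to the sector $(L-1,1)$, a contradiction. ∎

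**Two sites.** Statement (a) follows from the spectra described in Lemma 2. The only correlated sector is $(1,1)$. There $\tau$ is a transposition fixing the root with label $(1,1)$, and by Lemma 3 some element of $G$ moves that root. So $G$ induces the full symmetric group on the three singlets. Every other sector has at most two roots, so squares of elements of $G$ act trivially on it. This proves (c).

**Three or more sites.** A spanning tree has at least two leaves. We can therefore remove a site $j$ so that the remaining lattice is connected and still contains an interacting site. By induction, Lemma 1 applies, and (a) holds. Let $l$ be a neighbour of $j$ and take $\tau$ from Lemma 2.

Fix a correlated sector $\alpha=(p,q)$. Its blocks $B_0$, $B_+$ and $B_2$ exist, and $B_-$ exists when $p>q$. We call $\alpha$ *exceptional* if $\alpha=(L-1,1)$.

*Step 1: transitivity.* Each block contains all the extremal labels of its own sector, in every ordering. Consequently:

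- $B_0$ contains a root with $\nu_l=2$, which $\tau$ sends to $B_2$.
- $B_-$, if present, contains a root with $\nu_l=0$, which $\tau$ sends to $B_0$.
- The extremal labels of $B_+$ have $q-1$ twos and $L-1-p$ zeros. Unless $\alpha$ is exceptional, $\tau$ thus sends some root of $B_+$ to $B_0$ or $B_2$.

So $G_j$ and $\tau$ generate a transitive group when $\alpha$ is not exceptional. In the exceptional sector, $B_+$ is a single root with label $(1,\dots,1)$, and the other blocks lie in one orbit. Lemma 3 then gives transitivity. This proves (b).

*Step 2: the alternating group of one sector.* By induction, $G'$ contains all 3-cycles within each correlated sector of the smaller lattice. Let $\mathcal A$ be the normal subgroup of $G$ generated by their lifts. Each generator acts on each $X_\alpha$ as a 3-cycle or trivially. By the table, it acts trivially on all polarized sectors.

A transitive group generated by 3-cycles is the alternating group [16]. It thus suffices to show that $\mathcal A$ is transitive on $X_\alpha$. Define a block $B$ by

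$$
B=B_2\ \text{ if } q\ge2,\qquad B=B_0\ \text{ if } q=1,\ p\le L-2,\qquad B=B_-\ \text{ if $\alpha$ is exceptional}.
$$

In each case $B$ is a copy of a correlated sector, so $|B|\ge3$ and $|X_\alpha|\ge5$. Also $B$ lies in a single $\mathcal A$-orbit $Y$. Since $\mathcal A$ is normal, $G$ permutes its orbits, and any element of $G$ that sends one point of $Y$ into $Y$ preserves $Y$. In particular $G_j$ preserves $Y$.

In the first two cases $B$ contains a root with $\nu_l=\nu_j$, which $\tau$ keeps in $B$. Hence $\tau$ preserves $Y$, and Step 1 gives $Y=X_\alpha$.

In the exceptional case, $|Y|$ divides $|X_\alpha|=L^2-1$, because $G$ is transitive, and $|Y|\ge|B|=L^2-2L$. For $L\ge4$ this forces $Y=X_\alpha$. For $L=3$ the blocks $B_0,B_+,B_-,B_2$ have sizes $2,1,3,2$, so the only alternative is $Y=B_+\cup B_-$, the set of roots with $\nu_j=1$. This set contains the roots with label $(1,1,1)$, so $\tau$ would preserve it. But $\tau$ sends its root with $\nu_l=0$ into $B_0$. Hence $Y=X_\alpha$ here too.

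*Step 3: independence of the sectors.* Let $K_\alpha$ be the kernel of $\mathcal A$ on $X_\alpha$. By Step 2, $\mathcal A/K_\alpha\cong\mathrm{Alt}(X_\alpha)$ is simple and non-abelian.

It suffices to show that the $K_\alpha$ are distinct. The reason is the standard commutator argument. For $\beta\ne\alpha$, the group $K_\beta$ then maps onto $\mathrm{Alt}(X_\alpha)$. The iterated commutator subgroup of all these $K_\beta$ also maps onto $\mathrm{Alt}(X_\alpha)$, since that group is perfect, and it acts trivially on every other sector.

Let $L\ge4$, and list the correlated sectors $(p',q')$ occurring as blocks of $(p,q)$. The values taken by $p'$ form the set $\{p-1,p\}\cap[1,L-2]$, and those of $q'$ form $\{q-1,q\}\cap[1,L-2]$. These sets determine $p$ and $q$. For $\alpha\ne\beta$, some lifted 3-cycle therefore acts on exactly one of $X_\alpha$ and $X_\beta$. So $K_\alpha\neq K_\beta$.

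Let $L=3$. The sectors $(1,1)$, $(2,1)$ and $(2,2)$ have $6$, $8$ and $6$ roots, so we need only exclude $K_{(1,1)}=K_{(2,2)}$. Equality would give an isomorphism of the two alternating groups that takes a 3-cycle to a 3-cycle. Such an isomorphism is induced by a unique bijection $\theta:X_{(1,1)}\to X_{(2,2)}$ [16]. By uniqueness and the normality of $\mathcal A$, $\theta$ commutes with $G$.

In particular, $\theta$ maps blocks to blocks of the same size. The blocks with $\nu_j=0,1,2$ have sizes $3,2,1$ in the first sector and $1,2,3$ in the second. Thus $\nu_j(\theta x)=2-\nu_j(x)$, and by (A1) the six functions

$$
z_x=E_x+E_{\theta x}-2v_{\rm tot} \tag{A5}
$$

remain bounded as $v_j\to+\infty$. They are permuted transitively by $G$. The coefficients of $\prod_x(T-z_x)$ are therefore polynomials in $v$, and boundedness makes them independent of $v_j$.

For the root with $\nu_j=2$, (A1) gives $z_x\to U_{\rm tot}=U_1+U_2+U_3$. So $U_{\rm tot}$ is a root of this product for all $v$, and transitivity gives $z_x\equiv U_{\rm tot}$ for every $x$. On the other hand, the limits of $z_x$ for the two roots with $\nu_j=1$ add up to $U_{\rm tot}-U_j$, as one sees from the traces of the dimer sectors $(1,0)$ and $(2,1)$. Hence $U_{\rm tot}+U_j=0$, which contradicts assumption 2.

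This proves (c), since an alternating group on at least four points is doubly transitive. Theorem 3 follows. ∎

## Appendix B: Frequencies and Amplitudes at Generic Site Energies

Let $v^*$ be generic. The discriminants of the $P_\alpha$ and the resultants of distinct $P_\alpha,P_\beta$ are polynomials over $\mathbb K$. They are non-zero by Theorem 3, so they do not vanish at $v^*$. This proves **Theorem 1(a)**. We now use $v^*$ as base point.

Let $\Phi$ be analytic near $v^*$ and algebraic over $\mathbb K(v)$. If $\Phi\not\equiv0$, it satisfies a polynomial equation over $\mathbb K[v]$ whose constant term is a non-zero polynomial. That term does not vanish at $v^*$, so $\Phi(v^*)\ne0$. Consequently, *an algebraic relation that holds at $v^*$ holds identically, and it remains true when the roots are permuted by $G$.*

This principle applies to the levels. It also applies to the entries of their projectors,

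$$
\Pi_x=Q_\alpha\prod_{y\in X_\alpha\setminus\{x\}}\frac{H-E_y}{E_x-E_y},
$$

since the projector $Q_\alpha$ onto the sector is a rational matrix. Together with (A3), it proves **Theorem 1(c)**.

**Proof of Theorem 1(b).** We use the classical link between linear relations among roots and permutation representations [17]. Fix a correlated $\alpha$. Consider the rational relations supported on $X_\alpha$ whose coefficients sum to zero. They form a $G$-invariant subspace of the sum-zero representation, which is irreducible because $G$ is doubly transitive. The subspace is proper, since $E_x\ne E_y$. It is therefore zero.

Given any relation $\sum c_xE_x=0$, apply an element of $\mathrm{Alt}(X_\alpha)$ and subtract. The difference is a relation of the kind just excluded. So $c$ is invariant under $\mathrm{Alt}(X_\alpha)$, and hence constant on $X_\alpha$. Finally, the sum of the levels of $\alpha$ is $(Nd/L)\,v_{\rm tot}$ plus an element of $\mathbb K$, which is not zero. ∎

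**Proof of Theorem 2(a).** In the space of fixed $N_\uparrow,N_\downarrow$ we have $|A_{xy}|^2=\mathrm{Tr}(\Pi_xA\Pi_yA)$ for real $v$. If this vanishes at $v^*$, it vanishes identically for all pairs in the $G$-orbit of $(x,y)$.

Let $S_x=S_y=S$, so that both levels lie in one correlated sector $\alpha$. By double transitivity, all off-diagonal elements of $Q_\alpha AQ_\alpha$ would vanish. This operator would commute with $H$ for real $v$ near $v^*$, and hence for all $v$. Its eigenspaces do not depend on $v$, and $P_\alpha$ is irreducible, so it would be a scalar.

It is not a scalar. On the states with extremal patterns, $n_k$ takes both values $0$ and $2$. On the same states $m_k$ has expectation $0$ when $\nu_k=0$ and $M/S\ne0$ when $\nu_k=1$.

Now let $A=m_k$, $x\in X_\alpha$ and $y\in X_\beta$, with $S_y=S_x+1$. Then $\alpha$ is correlated, and by Theorem 3 the group $G$ is transitive on $X_\alpha\times X_\beta$. We would obtain $Q_\alpha m_kQ_\beta=0$.

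Take an extremal pattern of $\beta$ with $\nu_k=1$. Its state is the symmetric state of $2S_y$ spins. Since $|M|<S_y$, this is not an eigenvector of $m_k$. It is, however, the only state of spin $S_y$ with this pattern and this $M$, and no higher spin is possible. Its image under $m_k$ therefore has a non-zero component of spin $S_y-1$, a contradiction. ∎

**Proof of Theorem 2(b) and (c).** Suppose that $a(E_x-E_y)=b(E_z-E_w)$, with non-zero integers $a,b$ and with $x$ in a correlated sector $\alpha$. By Theorem 1(b), the coefficients of this relation have a common value $\kappa$ on $X_\alpha$.

For $L\ge3$ we have $|X_\alpha|\ge5$, so $\kappa=0$. For $L=2$ the only other level with $N=2$ is the triplet, of energy $v_{\rm tot}$. The coefficients sum to zero, so the relation reads $\kappa(U_1+U_2)=0$, and again $\kappa=0$.

The coefficient of $x$ thus vanishes. After relabelling, $x=z$ and $a=b$, so $E_y=E_w$. By Theorem 1(a) the two pairs coincide.

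The frequencies of $A_{\rm pol}$ are differences $\varepsilon_a-\varepsilon_b$ of eigenvalues of $h$ or of $h+\mathrm{diag}(U_i)$. A rational proportionality between two of them would hold identically, and could be continued to $F$. There each one-body energy equals a different $v_i$ up to a bounded term. The forms $v_i-v_j$ for different unordered pairs are not proportional, so no such proportionality exists. This proves (b).

Each frequency of $A_{\rm pol}$ is also a difference of two polarized levels with the given $N$. By (a) and (b), every allowed pair of occupied levels therefore contributes a non-zero term to (4), at a frequency shared with no other term. A trigonometric polynomial of period $T$ has all its frequencies in $(2\pi/T)\mathbb Z$. By (b), a periodic signal can then have at most one positive frequency. The converse is immediate, and (c) follows. ∎
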